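# Cyclotomic modules and filtered Dieudonné modules: the exact range of Kaledin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaledin proved that cyclotomic complexes over $\mathbb Z$ are equivalent to twisted 2-periodic filtered Dieudonné modules. We extend his comparison functor to complex oriented ring spectra $R$ and determine exactly when it is an equivalence: for every prime $p$, the series $[p^2](t)$ must divide a power of $[p](t)$. This follows from a necessary and sufficient condition, valid for every cyclotomic ring spectrum, for its genuine and Nikolaus–Scholze module categories to agree without boundedness assumptions. We also describe all cyclotomic $\mathrm{THH}(\kappa)$-modules, for a perfect $\mathbb F_p$-algebra $\kappa$, in purely algebraic terms.

## 1. Introduction

Categories are $\infty$-categories. Rings are $\mathbb E_1$-rings unless stated otherwise, and modules are left modules. Quotients $M/x$ of spectra are cofibres, and completions are derived. We identify $\mathbb T/C_n$ with the circle group $\mathbb T$.

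Put $\mathcal B=\mathrm{Fun}(B\mathbb T,\mathrm{Sp})$. Let $\mathcal G$ be the category of $\mathbb T$-spectra that are genuine for the finite subgroups. The geometric fixed point functors $\Phi_n=\Phi^{C_n}$ define an action of the multiplicative monoid $\mathbb N_{>0}$ on $\mathcal G$. The category of genuine cyclotomic spectra is $\mathrm{Cyc}=\mathcal G^{h\mathbb N_{>0}}$.

Let $\mathrm{Cyc}^{NS}$ be the category of $X\in\mathcal B$ equipped with an equivariant map $X\to X^{tC_p}$ for each prime $p$ [NS]. The forgetful functor $U:\mathrm{Cyc}\to\mathrm{Cyc}^{NS}$ is conservative, symmetric monoidal and colimit-preserving. We write $\mathrm{TC}$ and $\mathrm{TC}^{NS}$ for the mapping spectra out of the units. After profinite completion, $\mathrm{TC}$ is classical topological cyclic homology [BM].

A *cyclotomic ring* is an algebra $A$ in $\mathrm{Cyc}$. Its two module categories are denoted $\mathrm{Cyc}(A)$ and $\mathrm{Cyc}^{NS}(A)$. Every ring spectrum is a cyclotomic ring with the trivial structure.

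### 1.1. Previous results

Kaledin [K1, §5] proved that cyclotomic complexes, bounded or not, are equivalent to twisted 2-periodic generalized filtered Dieudonné modules. He also identified TC with syntomic cohomology for profinitely complete objects [K1, §6]. See [K2] for coefficients in a discrete commutative ring. Barwick and Glasman [BG] proved his conjecture that cyclotomic complexes arise from cyclotomic spectra by base change. Accordingly, we use $\mathrm{Cyc}(\mathbb Z)$ as our model of cyclotomic complexes.

Nikolaus and Scholze [NS, Theorem II.6.9] proved that $U$ is an equivalence on bounded below objects. They observed that their key Tate orbit lemma fails for $KU$. Antieau and Nikolaus [AN] describe bounded below $p$-typical objects by Cartier modules. Ayala, Mazel-Gee and Rozenblyum [AMR1] describe all of $\mathrm{Cyc}$, using Frobenius maps for all integers and an infinite hierarchy of coherences.

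The vanishing that makes those extra data redundant is known for unbounded $\mathbb Z$-modules ([NS, §I.2], [AMR2]). Mao [M, §5] proves related Borel-completeness results over $\mathrm{THH}(\mathbb Z)$. I know of no earlier necessary and sufficient condition.

### 1.2. Filtered Dieudonné modules

Let $E$ be a complex oriented $\mathbb E_\infty$-ring, such as $MU$ or $\mathbb Z$. Then $\pi_*E^{h\mathbb T}=E_*[[t]]$ with $|t|=-2$. Write $[n](t)$ for the $n$-series of its formal group law. Call a cyclotomic ring $A$ *oriented* if its underlying ring in $\mathcal B$ is given an $E$-algebra structure, with $\mathbb T$ acting trivially on $E$.

For such $A$, put $N=A^{h\mathbb T}$. For an $N$-module $M$, put
$$L_pM=M[t^{-1}]^\wedge_{[p](t)}.$$
Lemma 4.2 identifies $L_pN$ with $(A^{tC_p})^{h\mathbb T}$. Thus the Frobenius of $A$ gives a ring map $\phi_p:N\to L_pN$. For an $E$-algebra with trivial cyclotomic structure, $\phi_p(t)=[p](t)$.

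**Definition.** An object of $\mathrm{FDM}(A)$ is a $t$-complete $N$-module $M$ with a $\phi_p$-semilinear map $\varphi_p:M\to L_pM$ for each prime $p$. No further coherence data are included. Its *syntomic cohomology* is
$$\mathrm{Syn}(M)=\mathrm{fib}\Big((\varphi_p-\mathrm{can})_p:M\to\prod_pL_pM\Big).$$

The objects $F^i=\Sigma^{-2i}M$, with transition maps $t$, form a complete twisted 2-periodic filtration of $M[t^{-1}]$.

For $A=\mathbb Z$, the ring $N=\mathbb Z[t]$ is a free $\mathbb Z$-algebra, so $\phi_p$ is determined up to homotopy by $t\mapsto pt$. The maps
$$\varphi_{p,i}=t^i\varphi_p:F^i\to M[t^{-1}]^\wedge_p$$
satisfy $\varphi_{p,i}|_{F^{i+1}}=p\,\varphi_{p,i+1}$. So $\mathrm{FDM}(\mathbb Z)$ is the derived Rees form of Kaledin's definition.

We will construct a functor $\mathbb D:\mathrm{Cyc}(A)\to\mathrm{FDM}(A)$ with $\mathbb DZ=Z^{h\mathbb T}$.

### 1.3. New results

**Theorem A.** *Let $R$ be an $E$-algebra with trivial cyclotomic structure. The following are equivalent.*

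- (a) *$\mathbb D:\mathrm{Cyc}(R)\to\mathrm{FDM}(R)$ is an equivalence.*
- (b) *$\mathrm{TC}(Z)\to\mathrm{Syn}(\mathbb DZ)$ is an equivalence for every $Z\in\mathrm{Cyc}(R)$.*
- (c) *For every prime $p$, the series $[p^2](t)$ divides a power of $[p](t)$ in $R_*[[t]]$.*

*If $R_*$ is commutative and Noetherian as an ungraded ring, these are also equivalent to:*

- (d) *For every prime $p$ and every ring map $R_*\to\mathcal O$ to a complete discrete valuation ring, the formal group has no point of exact order $p^2$ in the maximal ideal of $\mathcal O$.*

Kaledin's theorem is the case $R=\mathbb Z$, where (c) says that $p^2t$ divides $(pt)^2$. Section 5 gives examples of every finite height. It also shows that the answer can depend on ramification.

Theorem A comes from a statement that needs no orientation. For $X\in\mathcal B$ and $k\ge1$, put
$$\tau_{p,k}(X)=(X^{hC_{p^k}})^{tC_p}.$$
Call $X$ *tame* if $(X_{hC_{p^k}})^{tC_p}=0$ for all primes $p$ and all $k\ge1$.

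**Theorem B.** *For any cyclotomic ring $A$, the following are equivalent.*

1. *$U:\mathrm{Cyc}(A)\to\mathrm{Cyc}^{NS}(A)$ is an equivalence.*
2. *This functor is fully faithful.*
3. *$\mathrm{TC}(Z)\to\mathrm{TC}^{NS}(UZ)$ is an equivalence for every $Z\in\mathrm{Cyc}(A)$.*
4. *Every $A$-module in $\mathcal B$ is tame.*
5. *$\tau_{p,k}(A)=0$ for all primes $p$ and all $k\ge1$.*

*If $A$ is bounded below or has trivial $\mathbb T$-action, it suffices to take $k=1$ in (5).*

*For every $A$, the functor $U$ is an equivalence between the tame objects, which include all bounded below objects. If $A$ is oriented, there is always an equivalence $\mathrm{Cyc}^{NS}(A)\simeq\mathrm{FDM}(A)$ identifying $\mathrm{TC}^{NS}$ with $\mathrm{Syn}$.*

The next statement gives the exact range of Kaledin's comparison after completion.

**Corollary C.** *Fix $p$. The map in (3) is a $p$-adic equivalence for all $Z$ if and only if $p$ is invertible in $\tau_{p,k}(A)$ for all $k\geq1$. For $R$ as in Theorem A with even homotopy groups, this holds if and only if $[p](t)$ is nilpotent in $R_*[[t]]/(p,[p^2](t))$.*

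Our last result has a nontrivial cyclotomic base and, like Kaledin's, a purely algebraic target. Let $\kappa$ be a perfect $\mathbb F_p$-algebra, and let $W=W(\kappa)$ with Frobenius $\sigma$. Consider the dg ring with zero differential
$$\Gamma=W[u,t]/(ut-p),\qquad |u|=2,\quad |t|=-2.$$
Define $\phi:\Gamma\to\Gamma[t^{-1}]=W[t^{\pm1}]$ by $\phi|_W=\sigma$, $\phi(t)=pt$ and $\phi(u)=t^{-1}$.

**Theorem D.** *The category $\mathrm{Cyc}(\mathrm{THH}(\kappa))$ is equivalent to the category of $t$-complete objects $M$ of the derived category of $\Gamma$, equipped with a $\phi$-semilinear map $M\to M[t^{-1}]^\wedge_p$. The equivalence takes $\mathrm{TC}$ to $\mathrm{Syn}$.*

The structure map amounts to a $\sigma$-semilinear map $M[u^{-1}]^\wedge_p\to M[t^{-1}]^\wedge_p$ of 2-periodic complexes. These objects are complete twisted 2-periodic versions of the Frobenius gauges of Fontaine and Jannsen [FJ]. As in Kaledin's definition, Frobenius is not required to be invertible.

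The proof of sufficiency in Theorem B adapts the argument of [NS, §II.6]. The passage to $t$-complete modules is standard Koszul duality. The main new steps are the nilpotence statement in Proposition 2.2, the necessity argument in §3, and the formality argument in §6.

## 2. The Tate orbit lemma for all modules

Let $H\subset G$ be finite cyclic $p$-groups. Transitivity of the norm gives a cofibre sequence
$$(Y_{hH})^{t(G/H)}\to Y^{tG}\to(Y^{tH})^{h(G/H)}.\tag{2.1}$$
For a representation $V$, there is a cofibre sequence $S(V)_+\to\mathbb S\xrightarrow{a_V}S^V$. If $V\neq0$ and a finite group $Q$ acts freely on $S(V)$, then
$$Y^{tQ}\simeq\operatorname*{colim}_n\,(Y\otimes S^{nV})^{hQ},\tag{2.2}$$
with transition maps $a_V$. We write $\lambda$ for the standard character of $\mathbb T$ and $D$ for Spanier–Whitehead duality.

**Lemma 2.1.** *An object $X\in\mathcal B$ is tame if and only if $(X_{hC_p})^{tC_{p^k}}=0$ for all $p$ and $k\ge1$. Bounded below objects are tame.*

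*Proof.* For $Y=X_{hC_p}$, sequence (2.1) reads
$$(X_{hC_{p^k}})^{tC_p}\to Y^{tC_{p^k}}\to(Y^{tC_{p^{k-1}}})^{hC_p}.$$
The first assertion follows by induction on $k$. The Tate orbit lemma [NS, Lemma I.2.1] says that $(X'_{hC_p})^{tC_p}=0$ for every bounded below spectrum $X'$ with $C_{p^2}$-action. Applying it to $X'=X_{hC_{p^{k-1}}}$ gives the second assertion. ∎

Fix $p$ and $k\ge1$, and put
$$G=C_{p^{k+1}},\qquad H=C_{p^k},\qquad Q=G/H,\qquad V=\lambda^{p^k}.$$
The group $H$ acts trivially on $V$, and $Q$ acts freely on $S(V)$. Write $[-,-]^G$ for homotopy classes in $\mathrm{Fun}(BG,\mathrm{Sp})$. For a ring $A$ in $\mathcal B$, let
$$e^n\in[\mathbb S,A\otimes S^{nV}]^G$$
be the tensor product of the unit with $a_V^n$. Its pullback to a $G$-space vanishes whenever that space admits a $G$-map to $S(nV)$.

**Proposition 2.2.** *The following are equivalent.*

- (i) *$(X_{hH})^{tQ}=0$ for every $A$-module $X$ in $\mathcal B$.*
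- (ii) *$((A\otimes Y)_{hH})^{tQ}=0$ for every $Y\in\mathcal B$.*
- (iii) *$e^n=0$ for some $n$.*
- (iv) *$\tau_{p,k}(A)=0$.*

*Proof.* By (2.2), $\tau_{p,k}(A)=\operatorname{colim}_n(A\otimes S^{nV})^{hG}$. This is a ring, and its unit is represented by the classes $e^n$. Hence (iii) and (iv) are equivalent.

Assume (iii), and let $X$ be an $A$-module. The map $a_V^n:X\to X\otimes S^{nV}$ factors through $e^n\otimes X$, so it is $G$-equivariantly null. Taking $H$-orbits shows that $a_V^n$ is $Q$-equivariantly null on $X_{hH}$. Now (2.2) gives (i). Clearly (i) implies (ii).

Assume (ii). Let $S_j=S(j\lambda)$, a finite free $G$-complex. Raising coordinates to the $p^k$-th power and normalizing gives a $G$-map $S_j\to S(jV)$. Thus
$$\nu(j)=\min\{n\ge0: e^n|_{S_j}=0\}$$
is finite. It is nondecreasing in $j$.

*Step 1: $\nu$ is bounded.* Suppose not. Then $m_j=\lfloor\nu(j)/2\rfloor$ tends to infinity. Put
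$$X=\bigoplus_{j\ge1}X_j,\qquad X_j=A\otimes D(S_{j+})\otimes S^{m_jV}.$$
This is an object of $\mathcal B$ to which (ii) applies.

Since $S_j$ is a finite free $H$-complex, the norm $(X_j)_{hH}\to X_j^{hH}$ is an equivalence. Since $S(iV)$ is a finite free $Q$-complex, $S(iV)_+$ is compact in $\mathrm{Fun}(BQ,\mathrm{Sp})$. Therefore
$$[S(iV)_+,X_{hH}\otimes S^{nV}]^Q=\bigoplus_j\,[(S(iV)\times S_j)_+,A\otimes S^{(m_j+n)V}]^G.\tag{2.3}$$

The class $e^{m_j}$ vanishes on $S(iV)\times S_j$ once $m_j\ge i$. So, for each $i$, the family $(e^{m_j})_j$ has finite support and defines an element $x_i$ of (2.3) with $n=0$. These elements are compatible as $i$ varies. Since $\operatorname{colim}_iS(iV)_+\simeq\mathbb S$, the Milnor sequence gives a class $x\in[\mathbb S,X_{hH}]^Q$ restricting to every $x_i$.

By (ii) and (2.2), $a_V^nx=0$ for some $n$. Restrict to $S(jV)$ and take the $j$-th component in (2.3). This shows that $e^{m_j+n}$ vanishes on $S(jV)\times S_j$. Pulling back along the graph of $S_j\to S(jV)$, we find that it vanishes on $S_j$. Hence
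$$\nu(j)\le m_j+n\le\nu(j)/2+n$$
for all $j$. This contradicts unboundedness.

*Step 2: $e$ is nilpotent.* We use the classical argument that a product of two phantom classes vanishes. By Step 1, some $f=e^n$ vanishes on every $S_j$. Put $P=\bigoplus_jS_{j+}$. The equivalence $\operatorname{colim}_jS_{j+}\simeq\mathbb S$ gives a cofibre sequence
$$P\to P\to\mathbb S\xrightarrow{\partial}\Sigma P.$$
Since $f$ vanishes on $P$, we can write $f=g\partial$.

The map $\mathrm{id}_{S_{j+}}\otimes f$ is the diagonal of $S_j$ followed by $\mathrm{id}\otimes f|_{S_j}$, so it is null. Thus $\mathrm{id}_{\Sigma P}\otimes f=0$, and
$$f\otimes f=(g\otimes\mathrm{id})\circ(\mathrm{id}_{\Sigma P}\otimes f)\circ\partial=0.$$
Multiplying in $A$ gives $e^{2n}=0$. ∎

**Lemma 2.3.** *Let $A$ be a cyclotomic ring that is bounded below or has trivial $\mathbb T$-action. There are ring maps $\tau_{p,k}(A)\to\tau_{p,k+1}(A)$ for all $k\geq1$.*

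*Proof.* We have $\tau_{p,k+1}(A)=\tau_{p,k}(A^{hC_p})$. If the action is trivial, use the equivariant ring map $A\to A^{hC_p}$.

If $A$ is bounded below, put $Y=A_{hC_p}$. By Lemma 2.1, $Y^{tC_{p^k}}=0$, and hence $\tau_{p,k}(Y)\simeq(Y_{hC_{p^k}})^{tC_p}=0$. So the ring map $\tau_{p,k}(A^{hC_p})\to\tau_{p,k}(A^{tC_p})$ is an equivalence. Now use the Frobenius $A\to A^{tC_p}$. ∎

## 3. Comparing the two categories of cyclotomic modules

Let $\omega:\mathcal G\to\mathcal B$ be the forgetful functor. Let $B$ be its fully faithful right adjoint, with unit $\eta:\mathrm{id}\to B\omega$. The functors $\omega\Phi_n$ are jointly conservative, and $\omega\Phi_pBX=X^{tC_p}$. Define
$$K_pX=\mathrm{fib}\big(\eta:\Phi_pBX\to B(X^{tC_p})\big).$$

We use two results of Nikolaus and Scholze. Neither has a boundedness hypothesis.

**(NS1)** [NS, Lemma II.6.7]. If $n$ has two distinct prime divisors, then $\omega\Phi_nBX=0$. In particular, $\Phi_p\Phi_qBX=0$ for distinct primes $p,q$.

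For the second, enumerate the primes as $p_1,p_2,\dots$ and put $\mathcal A_0=\mathcal G$. Let $\mathcal A_i$ be the category of objects $Z\in\mathcal A_{i-1}$ with a map $r_{p_i}:Z\to\Phi_{p_i}Z$ in $\mathcal A_{i-1}$. Put $\mathcal A=\lim_i\mathcal A_i$. Then $\mathrm{Cyc}\subset\mathcal A$ is the full subcategory on which all $r_p$ are equivalences.

**(NS2)** [NS, Theorem II.5.13]. This inclusion has a right adjoint $\rho$, and the counit is an equivalence on underlying spectra.

The functor $U$ extends to $\mathcal A$. The Frobenius of $UZ$ is $\omega(\Phi_p(\eta)\circ r_p)$.

**Lemma 3.1.** *Let $X\in\mathcal B$.*

- (a) *$(K_pX)^{C_{p^k}}\simeq(X_{hC_p})^{tC_{p^k}}$ for $k\ge0$.*
- (b) *If $X$ is tame, then $K_pX=0$.*
- (c) *$\mathrm{map}_{\mathcal G}\big(\mathbb S,K_p(X\otimes D(\mathbb T/C_{pn})_+)\big)\simeq(K_pX)^{C_n}$.*

*Proof.* (a) Every nontrivial subgroup of $C_{p^{k+1}}$ contains $C_p$. Isotropy separation therefore gives
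$$(\Phi_pBX)^{C_{p^k}}\simeq X^{tC_{p^{k+1}}}.\tag{3.1}$$
Under this identification, $\eta$ induces the canonical map to $(X^{tC_p})^{hC_{p^k}}$. Apply (2.1).

(b) By (a) and Lemma 2.1, $K_pX$ restricts to zero on every finite $p$-subgroup. It remains to show that $\Phi_qK_pX=0$ for every prime $q\ne p$.

We have $\Phi_q\Phi_pBX=0$ by (NS1). The prime $q$ is invertible on $Y=X^{tC_p}$, because $Y/q=(X/q)^{tC_p}=0$. Thus (3.1) shows that $\Phi_qBY$ restricts to zero on every finite $q$-subgroup. Its other geometric fixed points vanish by (NS1). Hence $\Phi_qBY=0$, and so $\Phi_qK_pX=0$.

(c) For dualizable $T\in\mathcal G$, we have $B(X\otimes\omega T)\simeq BX\otimes T$. Also $\Phi_p$ is symmetric monoidal and takes $(\mathbb T/C_{pn})_+$ to $(\mathbb T/C_n)_+$. Hence
$$K_p(X\otimes D(\mathbb T/C_{pn})_+)\simeq K_pX\otimes D(\mathbb T/C_n)_+,$$
and (c) follows. ∎

**Lemma 3.2.** *Any family of maps $\psi_p:BX\to\Phi_pBX$ defines an object $(BX,\psi)$ of $\mathcal A$. For $Z'\in\mathcal A$, the spectrum $\mathrm{map}_{\mathcal A}(Z',(BX,\psi))$ is the fibre of*
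$$\mathrm{map}_{\mathcal G}(Z',BX)\to\prod_p\mathrm{map}_{\mathcal G}(Z',\Phi_pBX),\qquad f\mapsto(\psi_pf-\Phi_p(f)r_p)_p.\tag{3.2}$$
*Put $Z(X,\psi)=\rho(BX,\psi)$. Then $UZ(X,\psi)\simeq(X,\omega\psi)$. For $Z'\in\mathrm{Cyc}$, there is a fibre sequence*
$$\Sigma^{-1}\prod_p\mathrm{map}_{\mathcal G}(Z',K_pX)\to\mathrm{map}_{\mathrm{Cyc}}(Z',Z(X,\psi))\xrightarrow{U}\mathrm{map}_{\mathrm{Cyc}^{NS}}(UZ',(X,\omega\psi)).\tag{3.3}$$

*Proof.* By the formula for maps in a lax equalizer [NS, Proposition II.1.5], $\mathrm{map}_{\mathcal A_i}(Z',T)$ is the equalizer of
$$\mathrm{map}_{\mathcal A_{i-1}}(Z',T)\rightrightarrows\mathrm{map}_{\mathcal A_{i-1}}(Z',\Phi_{p_i}T).$$
Consequently, if $\Phi_{p_1},\dots,\Phi_{p_i}$ all annihilate $T$, then maps into $T$ in $\mathcal A_i$ are just maps in $\mathcal G$. By (NS1), this applies to $T=\Phi_{p_{i+1}}BX$.

Inductively, $\psi_{p_{i+1}}$ therefore lifts uniquely to $\mathcal A_i$, and formula (3.2) holds in $\mathcal A_{i+1}$ with the product over the first $i+1$ primes. Passing to the limit proves the first two assertions.

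By (NS2), $U$ takes the counit $Z(X,\psi)\to(BX,\psi)$ to an equivalence. By adjunction, the middle term of (3.3) is the fibre of (3.2). The last term is the fibre of the analogous map with $B(X^{tC_p})$ in place of $\Phi_pBX$. The comparison is the identity on the sources and is induced by $\eta$ on the targets. This gives (3.3). ∎

**Proof of Theorem B, except its last sentence.** The functor $U:\mathrm{Cyc}\to\mathrm{Cyc}^{NS}$ preserves colimits, so it has a right adjoint $U^R$.

Let $X\in\mathrm{Cyc}^{NS}$ be tame. By Lemma 3.1(b), $\Phi_pBX\simeq B(X^{tC_p})$. Applying $B$ to the Frobenius maps of $X$ thus gives a family $\psi$. Sequence (3.3) shows that $Z(X,\psi)\simeq U^RX$ and that the counit $UU^RX\to X$ is an equivalence. The triangle identity and conservativity of $U$ then show that the unit is an equivalence on every tame object of $\mathrm{Cyc}$.

Since $U$ is symmetric monoidal, this adjunction lifts to $A$-modules, with the same underlying unit and counit. So $U$ is an equivalence between tame $A$-modules. In particular, (4) implies (1).

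Clearly (1) implies (2). Taking module maps out of $A$ shows that (2) implies (3). Proposition 2.2 shows that (4) and (5) are equivalent. Lemma 2.3 gives the reduction to $k=1$.

It remains to prove that (3) implies (5). Let $Y\in\mathcal B$ and $X=A\otimes Y$. We first show that $Z(X,0)$ admits an $A$-module structure.

Let $c:Z(Y,0)\to BY$ be the counit. It is a coalgebra map to a target with zero structure maps. The structure maps of its source are equivalences, so $\Phi_p(c)\simeq0$ for all $p$.

Put $Z'=A\otimes Z(Y,0)$. The map $A\otimes c$ is an equivalence on underlying spectra, so $\eta:Z'\to BX$ factors through it. Hence $\Phi_p(\eta)\simeq0$ for all $p$. By (3.2), $\eta$ lifts to a map $Z'\to(BX,0)$ in $\mathcal A$. Its adjoint $Z'\to Z(X,0)$ is an equivalence on underlying spectra, and hence an equivalence. This gives the required module structure.

Now apply (3) to $Z(X,0)$, and use (3.3) with source $\mathbb S$. We obtain
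$$\mathrm{map}_{\mathcal G}(\mathbb S,K_p(A\otimes Y))=0\quad\text{for every }p\text{ and every }Y\in\mathcal B.$$
Replace $Y$ by $Y\otimes D(\mathbb T/C_{p^{k+1}})_+$. Parts (a) and (c) of Lemma 3.1 give $((A\otimes Y)_{hC_p})^{tC_{p^k}}=0$ for all $p$ and $k$. By Lemma 2.1, every $A\otimes Y$ is tame. Proposition 2.2 now gives (5). ∎

## 4. Passing to Dieudonné modules

Let $A$ be oriented. The Thom isomorphism $E\otimes S^{-\lambda^n}\simeq\Sigma^{-2}E$ identifies the Euler map with multiplication by $[n](t)$. Since $S(\lambda^n)=\mathbb T/C_n$, every $A$-module $X$ in $\mathcal B$ satisfies
$$X/[n](t)\simeq X\otimes D(\mathbb T/C_n)_+,\qquad X^{h\mathbb T}/[n](t)\simeq X^{hC_n}.\tag{4.1}$$

The next lemma is a standard form of Koszul duality; compare [MNN, §7].

**Lemma 4.1.** *The functor $X\mapsto X^{h\mathbb T}$ is an equivalence from $A$-modules in $\mathcal B$ to $t$-complete $N$-modules.*

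*Proof.* As a functor to all $N$-modules, it has left adjoint $M\mapsto A\otimes_NM$. By (4.1), the underlying spectrum of $A\otimes_NM$ is $M/t$.

For a right $A$-module $P$ in $\mathcal B$, consider the natural map
$$P^{h\mathbb T}\otimes_NX^{h\mathbb T}\to(P\otimes_AX)^{h\mathbb T}.$$
It is an equivalence for $P=A$, and hence for $P=A/t\simeq A\otimes D\mathbb T_+$. In the latter case it is the underlying map of the counit. So the functor is fully faithful.

The action of $t$ on $X$ is nonequivariantly null, so the inverse limit of $X$ along $t$ vanishes. Homotopy fixed points preserve limits, so $X^{h\mathbb T}$ is $t$-complete. By the triangle identity, the unit $M\to(A\otimes_NM)^{h\mathbb T}$ is an equivalence modulo $t$. It is therefore an equivalence when $M$ is $t$-complete. ∎

**Lemma 4.2.** *Put $\Theta X=(X^{tC_p})^{h(\mathbb T/C_p)}$. The canonical map $X^{h\mathbb T}\to\Theta X$ induces an equivalence $L_p(X^{h\mathbb T})\simeq\Theta X$, compatible with ring and module structures.*

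*Proof.* Regard $\Theta X$ as an $E^{h\mathbb T}$-module through the canonical map. Since $\mathbb T$ is a finite free $C_p$-complex, (4.1) gives $(X/t)^{tC_p}=0$. Thus $t$ is invertible on $\Theta X$.

The class $[p](t)$ restricts to zero on $BC_p$. It therefore acts nullhomotopically on the underlying spectrum of $X^{tC_p}$. As in Lemma 4.1, it follows that $\Theta X$ is $[p](t)$-complete.

We thus obtain a map $L_p(X^{h\mathbb T})\to\Theta X$ of $[p](t)$-complete modules. By (4.1), its reduction modulo $[p](t)$ is the canonical map $X^{hC_p}[t^{-1}]\to X^{tC_p}$. This is an equivalence by (2.2) and the Thom isomorphism.

Finally, the canonical map is a lax monoidal transformation, and $L_p$ is a localization of $E^{h\mathbb T}$-modules compatible with tensor products. This gives the compatibility with ring and module structures. ∎

**End of the proof of Theorem B.** By the definition of the monoidal structure [NS, §IV.2], an object of $\mathrm{Cyc}^{NS}(A)$ is an $A$-module $X$ in $\mathcal B$ with $A$-linear maps $X\to X^{tC_p}$. Here $A$ acts on the target through its Frobenius.

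By Lemmas 4.1 and 4.2, these data are equivalent to a $t$-complete $N$-module $M$ with $\phi_p$-semilinear maps $M\to L_pM$. Hence $\mathrm{Cyc}^{NS}(A)\simeq\mathrm{FDM}(A)$. The equalizer formula for maps out of the unit identifies $\mathrm{TC}^{NS}$ with $\mathrm{Syn}$. ∎

We define $\mathbb D$ to be $U$ followed by this equivalence.

**Proof of Theorem A.** By Theorem B, each of (a) and (b) is equivalent to the vanishing of $\tau_{p,1}(R)$ for all $p$. By Proposition 2.2, this means that the image of $[p](t)$ in $\pi_*R^{hC_{p^2}}$ is nilpotent. By (4.1), the kernel of
$$R_*[[t]]=\pi_*R^{h\mathbb T}\to\pi_*R^{hC_{p^2}}$$
consists of the multiples of $[p^2](t)$. This proves the equivalence with (c).

Taking homogeneous components shows that (c) is unchanged if we use the ungraded power series ring $\Lambda=R_*[[t]]$. Evaluation at a point shows that (c) implies (d).

Conversely, suppose that $R_*$ is commutative Noetherian and that (c) fails at $p$. Choose a prime ideal $\mathfrak p\subset\Lambda$ containing $[p^2](t)$ but not $[p](t)$. In the Noetherian domain $\Lambda/\mathfrak p$, the element $t$ is nonzero because it divides $[p](t)$. It is a nonunit because it lies in the Jacobson radical of $\Lambda$.

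Hence $\Lambda/\mathfrak p$ embeds in a complete discrete valuation ring $\mathcal O$ in such a way that the image $x$ of $t$ lies in the maximal ideal. Since $\mathcal O$ is $x$-adically separated, the map $\Lambda\to\mathcal O$ is evaluation at $x$. Thus $[p^2](x)=0$ and $[p](x)\neq0$, so (d) fails. ∎

**Proof of Corollary C.** Put $A'=A\otimes\mathrm{End}(\mathbb S/p)$. If $Z$ is an $A$-module, then $Z/p$ is an $A'$-module. Conversely, every $A'$-module is an $A$-module on which $p$ is nilpotent. So (3) holds $p$-adically for $A$ exactly when it holds for $A'$.

We have $\tau_{q,k}(A')=\tau_{q,k}(A)\otimes\mathrm{End}(\mathbb S/p)$. This vanishes for $q\ne p$. For $q=p$, it vanishes exactly when $p$ is invertible in $\tau_{p,k}(A)$. Theorem B gives the first assertion.

For $A=R$, it suffices to take $k=1$ by Lemma 2.3. If $R$ is even, (2.2) and (4.1) identify the even part of $\pi_*\tau_{p,1}(R)$ with
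$$\big(R_*[[t]]/([p^2](t))\big)\big[[p](t)^{-1}\big].$$
This ring vanishes modulo $p$ exactly under the stated condition. ∎

## 5. Examples

Quotients of even $\mathbb E_\infty$-rings by regular sequences admit $\mathbb E_1$-algebra structures [An]. In the examples below, any such structure may be used.

**Every finite height.** Let $n\ge1$ and
$$R=BP\langle n\rangle/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}}),\qquad i_j\geq1.$$
Any map from $R_*$ to a domain factors through $\mathbb F_p[v_n]$. Over that ring, $[p](t)$ is a unit times $v_nt^{p^n}$. So over a discrete valuation ring, either every point is killed by $p$ or there is no $p$-torsion. Other primes are invertible.

Therefore $\mathrm{Cyc}(R)\simeq\mathrm{FDM}(R)$. Condition (c) passes to $R[v_n^{-1}]$ as well. In particular, Kaledin's theorem holds for all connective and periodic Morava $K$-theories.

**Complex $K$-theory.** For $ku$ and $KU$, the formal group law is $x+y+\beta xy$. Setting $\beta=1$ gives the point $\zeta_{p^2}-1$ of order $p^2$. Thus $\mathbb D$ is not fully faithful. Modulo $p$, however,
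$$[p](t)=\beta^{p-1}t^p,\qquad[p^2](t)=\beta^{p^2-1}t^{p^2}.$$
By Corollary C, TC agrees $p$-adically with syntomic cohomology for all modules.

**Failure after completion.** Consider a formal group over $\overline{\mathbb F}_p[[w]]$ with special height $n\geq2$ and generic height $n-1$. By Weierstrass preparation, $[p](t)$ has a nonzero root $x_1$ in the maximal ideal of a finite extension. The equation $[p](t)=x_1$ then has a root in the maximal ideal of a further finite extension. This is a point of order $p^2$ in characteristic $p$.

So even the $p$-adic comparison fails for Morava $E$-theories of height at least two, and for $MU$.

**Dependence on ramification.** For $r\ge1$, take
$$R_*=\mathbb Z_{(p)}[z,\beta^{\pm1}]/(z^r-p),\qquad |z|=0,\quad|\beta|=2,$$
with formal group law $x+y+z\beta xy$. This is realized by a regular quotient of $MUP_{(p)}\otimes\mathbb S[z]$, where $MUP$ is periodic complex cobordism. Then

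$$\mathbb D\text{ is an equivalence}\quad\Longleftrightarrow\quad r\le p(p-1).$$

To see this, apply (d). Only the prime $p$ matters. If $p$ is a unit in $\mathcal O$, there is no $p$-torsion. If $p=0$ in $\mathcal O$, the group is additive. Otherwise the group of points is the multiplicative group $1+z\mathfrak m_{\mathcal O}$. With $v(p)=1$, it contains $\zeta_{p^2}$ for suitable $\mathcal O$ exactly when
$$\frac1r=v(z)<v(\zeta_{p^2}-1)=\frac1{p(p-1)}.$$
For every $r$, the only heights that occur are $0$ and $\infty$. So the validity of Kaledin's theorem is not determined by heights.

## 6. Proof of Theorem D

We use the following known computations.

- $\mathrm{THH}(\mathbb F_p)$ is a cyclotomic $\mathbb E_\infty$-algebra over $\mathbb Z_p$ with its trivial cyclotomic structure [NS, §IV.4].
- For $N_\kappa=\mathrm{THH}(\kappa)^{h\mathbb T}$, we have $\pi_*N_\kappa=W[u,v]/(uv-p)$, with $|u|=2$ and $|v|=-2$. Frobenius induces $\sigma$ on $\pi_0$ [BMS, Propositions 6.2 and 6.3].

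Thus $\mathrm{THH}(\kappa)$ is oriented, with $E=\mathbb Z_p$. It satisfies condition (5) of Theorem B because $\mathbb Z_p$ does. Hence
$$\mathrm{Cyc}(\mathrm{THH}(\kappa))\simeq\mathrm{FDM}(\mathrm{THH}(\kappa)).$$
Here $L_q=0$ for $q\ne p$, and $L_pM=M[t^{-1}]^\wedge_p$.

Since $N_\kappa/t$ is connective, $t$ generates $\pi_{-2}N_\kappa$, so we may take $v=t$. Compatibility with $\mathbb Z_p$ gives $\phi_p(t)=pt$. The relation $ut=p$ then gives $\phi_p(u)=t^{-1}$.

It remains to show that the diagram of rings
$$(\mathrm{can},\phi_p):N_\kappa\rightrightarrows L_pN_\kappa\tag{6.1}$$
is equivalent to its homology $(\mathrm{can},\phi):\Gamma\rightrightarrows W[t^{\pm1}]$. In Steps 1 and 2 we take $\kappa=\mathbb F_p$ and regard $\mathbb Z_p$-algebras as dg algebras.

**Step 1: $N_{\mathbb F_p}$ is formal.** Its homology $\Gamma=\mathbb Z_p[u,t]/(ut-p)$ is degreewise free over $\mathbb Z_p$, so homotopy transfer applies. By Kadeishvili's obstruction theory [Kad], formality follows if $HH^n_{\mathbb Z_p}(\Gamma,\Gamma)$ vanishes in internal homological degree $n-2$ for all $n\ge3$.

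The enveloping algebra is $\Gamma^e=\Gamma[u',t']/(u't'-p)$. In $\Gamma[u',t']$, the sequence $u'-u,\ t'-t$ is regular, and
$$u't'-p=t'(u'-u)+u(t'-t)$$
is a nonzerodivisor. Tate's construction [T, Theorem 4] therefore gives a free $\Gamma^e$-resolution of $\Gamma$. It has exterior generators $\xi_u,\xi_t$ in resolution degree 1, and a divided power generator $y$ in resolution degree 2 and internal degree 0. The differentials are
$$d\xi_u=u'-u,\qquad d\xi_t=t'-t,\qquad dy=t'\xi_u+u\xi_t.$$

Apply $\mathrm{Hom}_{\Gamma^e}(-,\Gamma)$. Apart from summands in cohomological degrees at most 2, the result is the direct sum, over $j\ge1$, of the complexes
$$\Gamma\xrightarrow{(-u,\,t)}\Gamma^2\xrightarrow{(t,\,u)}\Gamma$$
in degrees $2j,2j+1,2j+2$, up to signs. The last term is generated by the dual of $y^{[j+1]}$, of internal degree 0.

Each of these is the Koszul complex of $u,t$ on $\Gamma$. It computes
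$$\Gamma\otimes^{L}_{\mathbb Z_p[u,t]}\mathbb Z_p\simeq\mathrm{cofib}(-p:\mathbb Z_p\to\mathbb Z_p)\simeq\mathbb F_p.$$
Its only cohomology is thus $\Gamma/(u,t)$ at the last term. So for $n\ge3$, the group $HH^n$ is concentrated in internal degree 0, and all obstructions vanish. We obtain an equivalence $\Gamma\simeq N_{\mathbb F_p}$ inducing the identity on homology.

**Step 2: the two maps.** Inverting $t$ identifies $\mathrm{can}$ with $\Gamma\to\mathbb Z_p[t^{\pm1}]$, whose target is already $p$-complete. Under these identifications, $\phi_p$ and $\phi$ are two maps of $\mathbb Z_p$-algebras $\Gamma\to\mathbb Z_p[t^{\pm1}]$. Both take $u$ to the unit $t^{-1}$.

By the universal property of localization [L1, §7.2.3], both factor through $\Gamma[u^{-1}]=\mathbb Z_p[u^{\pm1}]$. This is also the localization of the free $\mathbb E_1$-$\mathbb Z_p$-algebra $\mathbb Z_p[u]$. A map out of it is therefore determined up to homotopy by the class to which it sends $u$. Hence $\phi_p\simeq\phi$.

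A diagram of two parallel arrows requires no further coherences. This proves the assertion about (6.1) for $\mathbb F_p$.

**Step 3: general $\kappa$.** Let $\mathbb S_W$ be the spherical Witt vectors of $\kappa$ [L2, Theorem 5.2.5 and Example 5.2.7]. This $\mathbb E_\infty$-ring satisfies $(\mathbb S_W\otimes\mathbb Z_p)^\wedge_p\simeq W$. For a $p$-complete $\mathbb E_\infty$-ring $C$, the space of $\mathbb E_\infty$-maps $\mathbb S_W\to C$ is the set $\mathrm{Hom}(\kappa,\pi_0(C)/p)$. (For nonconnective $C$, pass to its connective cover.)

We obtain a map $\iota:\mathbb S_W\to N_\kappa$ with $\phi_p\iota\simeq\mathrm{can}\circ\iota\circ\sigma$. The computation of homotopy groups above shows that
$$(\mathbb S_W\otimes N_{\mathbb F_p})^\wedge_p\simeq N_\kappa,\qquad(\mathbb S_W\otimes L_pN_{\mathbb F_p})^\wedge_p\simeq L_pN_\kappa.$$
The tensor product is the coproduct of $\mathbb E_\infty$-rings. So (6.1) is the $p$-completed tensor product over $\mathbb Z_p$ of the diagram for $\mathbb F_p$ with $(\mathrm{id},\sigma):W\rightrightarrows W$. By Step 2, this is $(\mathrm{can},\phi):\Gamma\rightrightarrows W[t^{\pm1}]$. ∎
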